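\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title{A short proof that Internal DLA forgets its initial profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levine and Silvestri proved that Internal DLA on the cylinder $\bbZ_N\times\bbZ$ forgets a typical initial profile after order $N^2\log N$ particles have been added. We give a short, self-contained proof. It rests on one supermartingale, a product over the sites of the cluster, which bounds the depth of the lowest hole uniformly in time. Similar products give short proofs of the logarithmic fluctuation bounds and of the lower bound of order $N^2$.
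\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Internal Diffusion-Limited Aggregation (IDLA), random walkers leave a source one after another, and each settles at the first vacant site it finds. On $\bbZ^d$ with a point source the occupied set is asymptotically a ball \cite{LBG}, with an error that is at most logarithmic when $d\geq2$ \cite{AG1,AG2,JLS1}. On a cylinder the interface keeps a fixed width as it advances, so one can ask how quickly it loses the memory of its starting shape. Levine and Silvestri \cite{LS} answered this up to a logarithmic factor. The purpose of this paper is to give a simpler proof of their answer.

Let $N\geq3$ and write the sites of $\bbZ_N\times\bbZ$ as $(x,y)$. We call $L_j:=\bbZ_N\times\{j\}$ level $j$, and set $R_b:=\{(x,y):y\leq b\}$ for real $b$. Let $\Omega$ consist of all unions of $R_0$ with a finite set. For $A\in\Omega$ put
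\[
A^+:=A\setminus R_0,\qquad |A|:=\#A^+,\qquad h(A):=\max\{y:(x,y)\in A\}.
\]
An IDLA process starts from some $A(0)\in\Omega$ and grows by $A(t)=A(t-1)\cup\{Z_t\}$. Here $Z_t$ is the first site outside $A(t-1)$ visited by a fresh simple random walk, started uniformly on $L_0$. We reserve the letter $F$ for the process with the flat start $F(0)=R_0$.

The first statement says that $F(t)$ is nearly a rectangle, however large $t$ is.

\begin{Theorem}[Fluctuations at all times]\label{th:fluct}
For all integers $t\geq0$ and $r\geq1$,
\[
\bbP\big(R_{t/N-r}\subseteq F(t)\subseteq R_{t/N+30r}\big)\geq1-4N^2e^{-r/3}.
\]
\end{Theorem}

Taking $r=\lceil3(\gamma+m+3)\log N\rceil$ and a union bound over $t\leq N^m$ recovers \cite[Theorem 1.1]{LS}. The following notions are also from \cite{LS}.

\begin{Definition}[Shifted IDLA]
For $A\in\Omega$, let $\kappa(A)$ be the largest integer $j$ with $R_j\subseteq A$, and let $A^*$ be the translate of $A$ by $(0,-\kappa(A))$. \emph{Shifted IDLA} is the process $A^*(t):=A(t)^*$.
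\end{Definition}

By rotation invariance, a walk started uniformly on $L_0$ first meets any higher level at a uniform site. Hence Shifted IDLA is a Markov chain. It has a unique stationary distribution $\mu_N$, as we reprove in Proposition \ref{pr:stat}.

\begin{Definition}[Lukewarm start]
A probability measure $\nu_N$ on $\Omega$ is a \emph{$k$-lukewarm start} if $\nu_N\leq N^k\mu_N$. A sample from such a measure is called a \emph{typical} cluster.
\end{Definition}

\begin{Theorem}[Height of typical clusters]\label{th:height}
Given $\gamma>0$ and $k\geq0$, there is a constant $c_{\gamma,k}$ such that, for large $N$, every $k$-lukewarm start satisfies $\nu_N(h(A)>c_{\gamma,k}\log N)\leq N^{-\gamma}$.
\end{Theorem}

For $A_0,A_0'\in\Omega$, we write $P(t)$ and $P'(t)$ for the laws at time $t$ of IDLA started from $A_0$ and from $A_0'$. The main theorem is the following \cite[Theorem 1.3]{LS}.

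\begin{Theorem}[The upper bound]\label{th:upper}
Let $\gamma>0$ and $k\geq0$, and put $d_{\gamma,k}:=5\gamma+3k+15$. For all large $N$ there is a set $\Omega_{\gamma,k}\subseteq\Omega$ with two properties. First, $\nu_N(\Omega_{\gamma,k})\geq1-N^{-\gamma}$ for every $k$-lukewarm start $\nu_N$. Second, whenever $A_0,A_0'\in\Omega_{\gamma,k}$ and $|A_0|=|A_0'|$,
\[
\|P(t)-P'(t)\|_{TV}\leq N^{-\gamma}\qquad\text{for all }t\geq d_{\gamma,k}N^2\log N .
\]
\end{Theorem}

We also reprove its counterpart \cite[Theorem 1.4]{LS}.

\begin{Theorem}[The lower bound]\label{th:lower}
Let $\delta,\varepsilon>0$. There is $\alpha=\alpha(\delta,\varepsilon)>0$ and, for all large $N$, there are disjoint sets $\Omega_\delta,\Omega_\delta'\subseteq\Omega$, each of $\mu_N$-measure at least $\frac12-\delta$, such that for all $A_0\in\Omega_\delta$ and $A_0'\in\Omega'_\delta$,
\[
\|P(t)-P'(t)\|_{TV}>1-\varepsilon\qquad\text{for all }t\leq\alpha N^2 .
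\]
\end{Theorem}

\begin{Remark}
Our sets $\Omega_\delta$ and $\Omega_\delta'$ are exchanged by the reflection $x\mapsto-x$. In particular, the lower bound is not just a consequence of a difference between $|A_0|$ and $|A_0'|$.
\end{Remark}

\subsection{Outline of the proofs}

\subsubsection{Theorem \ref{th:upper}: one inner bound is enough.}
We keep the water level coupling of \cite{LS}, which shows that a profile of height $h_0$ is forgotten in time $O(Nh_0+N^2\log N)$. To use it, one must know that $F(t)$ contains a tall rectangle and that stationary clusters are not too high. Almost all the work in \cite{LS} goes into these two inputs. That paper adapts the fluctuation theorem of \cite{JLS1}, with its thin tentacle estimate and its iteration between early and late points. A second iteration extends the result to polynomial times. A separate study of the drift and excursions of the excess height is then needed to reach the stationary measure.

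We replace all of this by Proposition \ref{pr:inner}, which says that $F(t)$ is unlikely to have a hole much more than $\log N$ below height $t/N$. Since the estimate is uniform in $t$, it passes directly to $\mu_N$. A stationary cluster therefore has $O(N\log N)$ sites above its full rectangle. It is connected, so its height is $O(N\log N)$ as well. This crude bound is all that the coupling needs. No outer fluctuation bound is used.

\subsubsection{Origin of the ideas.}
Proposition \ref{pr:inner} is proved by multiplying the numbers $1-\frac12(H_z(w)-\frac1N)$ over the sites $w$ of the cluster, where $H_z$ is a hitting probability. The corresponding \emph{sum} is the martingale of Jerison, Levine and Sheffield \cite{JLS1}, in the form used in \cite{LS}. The closest earlier argument is the exponential estimate of Asselah and Gaudilli\`ere \cite{AG1,AG2} for the ghost particles of \cite{LBG}, whose error term is a sum of squared hitting probabilities. Our product is a martingale version of that estimate. The additional observation is that on the cylinder $H_z$ can be centred exactly, and that the centred sum of squares is at most $\log N$ at every height.

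Two later papers treat more general base graphs. Silvestri \cite{S} avoids the theorem of \cite{JLS1}, but obtains the time $N^2\log^2N$ on the cycle and follows \cite{LS} to reach stationarity. Bou-Rabee, Silvestri and Yadin \cite{BSY} use Freedman's inequality to bound the fluctuations up to polynomial times. On the cycle their bound is $O(N^{1/2}\log^{3/2}N)$.

\subsubsection{The remaining theorems.}
For Theorems \ref{th:fluct} and \ref{th:height} we pause the walks on a level, as in \cite{L,AG2,S}. The product with the opposite sign shows that few particles wait at each site, and an a priori bound from \cite{LBG} shows that they do not go far when released. For Theorem \ref{th:lower} we use the imbalance statistic of \cite{LS}. Its Gaussian limit, a stationary version of a result of \cite{JLS2}, comes from the complex product that McLeish \cite{M} used to prove martingale central limit theorems.

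\subsection{Organization of the paper}
Sections \ref{sec:abelian} and \ref{sec:prelim} contain the Abelian property and one Fourier computation. The coupling is in Section \ref{sec:water} and the inner bound in Section \ref{sec:inner}. The proof of Theorem \ref{th:upper} ends in Section \ref{sec:upper} and uses nothing after it. Section \ref{sec:outer} proves Theorems \ref{th:fluct} and \ref{th:height}, and Section \ref{sec:lower} proves Theorem \ref{th:lower}. Beyond textbook probability, every fact we use is proved below.

\section{The Abelian property}\label{sec:abelian}

Put one particle on each site of $R_0$, and finitely many more anywhere on the cylinder. A \emph{legal move} chooses a site holding at least two particles and moves one of them to a uniformly random neighbour. The choice of site may depend on the past. A configuration is \emph{stable} if it admits no legal move. We recall a result of Diaconis and Fulton, with its standard proof.

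\begin{Proposition}[Abelian property, \cite{DF}]\label{pr:abelian}
All rules for choosing legal moves that almost surely reach a stable configuration give the same law for that configuration.
\end{Proposition}

\begin{proof}
Give each site an independent i.i.d.\ list of uniform neighbours, and let the $n$-th move from that site use the $n$-th entry. Every rule then has its correct law. Fix the lists and two finite legal sequences $a$ and $b$ that end in stable configurations. Suppose that at some point $b$ exceeds the total number of moves that $a$ makes from some site. Consider the first such move, from $v$ say. Just before it, $v$ has sent as many particles as in the whole of $a$, and has received no more. So $v$ holds at most one particle, and the move is illegal. By symmetry, $a$ and $b$ make the same number of moves from every site, and so end in the same configuration.
\end{proof}

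For $A\in\Omega$, let $A\oplus z$ be $A$ together with the first site outside $A$ visited by a fresh walk from $z$. In particular $A\oplus z=A\cup\{z\}$ if $z\notin A$. Proposition \ref{pr:abelian} has three consequences.
\begin{itemize}
\item[(i)] The law of $A\oplus z_1\oplus\dots\oplus z_n$ does not depend on the order of the $z_i$.
\item[(ii)] Walks may be paused and resumed later without changing the final law.
\item[(iii)] Extra particles make the final cluster stochastically larger, since they can be released last.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

For integers $-N/2<p\leq N/2$, define $q_p\geq0$ by $\sinh(q_p/2)=|\sin(\pi p/N)|$. Then $\cosh q_p+\cos(2\pi p/N)=2$, which says that $e^{q_py+2\pi ipx/N}$ is harmonic on the cylinder (cf.\ \cite{JLS2}). Since $q_p/2\leq1$ and $s\leq\sinh s\leq2s$ on $[0,1]$,
\begin{equation}\label{eq:q}
2|p|/N\leq q_p\leq2\pi|p|/N .
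\end{equation}
We apply optional stopping only to functions bounded on each $R_b$, and to walks stopped no later than their exit from some $R_b$. That exit time is almost surely finite.

Let $z\in L_j$ with $j\geq1$. For $w\in R_j$, let $H_z(w)$ be the probability that a walk from $w$ first meets $L_j$ at $z$. For $w\notin R_j$, set $H_z(w):=0$. Then $H_z$ is harmonic on $R_{j-1}$. It is nonnegative and vanishes at every site outside $R_{j-1}$ except $z$, so it is \emph{subharmonic away from $z$}. Define
\[
f_z^\pm(w):=1\pm\tfrac12\big(H_z(w)-\tfrac1N\big).
\]

\begin{Lemma}\label{le:H}
Let $z\in L_j$ with $j\geq1$.
\begin{itemize}
\item[(a)] The average of $H_z$ over any level $L_i$ with $i\leq j$ is $1/N$.
\item[(b)] If $d\geq0$ and $w\in R_{j-d}$, then $|H_z(w)-\frac1N|\leq e^{-2d/N}$.
\item[(c)] For either sign, $\prod_{w\in R_{j-1}^+}f_z^\pm(w)\geq N^{-1/4}$.
\end{itemize}
\end{Lemma}

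\begin{proof}
Write $z=(x_0,j)$. For $d\geq0$,
\[
H_z(x,j-d)=\frac1N\sum_pe^{-q_pd}e^{2\pi ip(x-x_0)/N}.
\]
Indeed, the right-hand side is bounded and harmonic on $R_j$, and on $L_j$ it is the indicator of $z$. The term $p=0$ equals $1/N$, so (a) and (b) follow, using \eqref{eq:q}. Parseval's identity on each level gives
\begin{align*}
\sum_{w\in R_{j-1}}\Big(H_z(w)-\frac1N\Big)^2&=\frac1N\sum_{p\neq0}\frac1{e^{2q_p}-1}\\
&\leq\sum_{p\neq0}\frac1{4|p|}\leq\frac{1+\log(N/2)}2\leq\log N .
\end{align*}
For (c), sum the inequality $\log(1+s)\geq s-s^2$, valid for $|s|\leq\frac12$, over the values $s=\pm\frac12(H_z(w)-\frac1N)$ with $w\in R_{j-1}^+$. The linear terms cancel by (a), and the squares add up to at most $\frac14\log N$.
\end{proof}

\section{The water level coupling}\label{sec:water}

The idea, from \cite{LS}, is to release the particles of the initial profile last, when they lie deep inside the cluster.

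\begin{Proposition}\label{pr:water}
Let $h_0,d\geq1$ be integers, and let $A_0,A_0'\in\Omega$ have heights at most $h_0$ and $|A_0|=|A_0'|$. Then for all $t\geq0$,
\[
\|P(t)-P'(t)\|_{TV}\leq\bbP\big(R_{h_0+d}\not\subseteq F(t)\big)+N^2h_0\,e^{-2d/N}.
\]
\end{Proposition}

\begin{proof}
List the sites of $A_0^+$ as $z_1,\dots,z_n$ and those of $(A_0')^+$ as $z_1',\dots,z_n'$, so that $n\leq Nh_0$. Since $A_0=R_0\oplus z_1\oplus\dots\oplus z_n$, and similarly for $A_0'$, property (i) shows that $P(t)$ and $P'(t)$ are the laws of
\[
F(t)\oplus z_1\oplus\dots\oplus z_n\qquad\text{and}\qquad F(t)\oplus z_1'\oplus\dots\oplus z_n'.
\]
Use the same $F(t)$ in both, and suppose that it contains $R_{h_0+d}$. The walks from $z_i$ and $z_i'$ must then reach $L_{h_0+d}$ before settling. By Lemma \ref{le:H}(b), their arrival sites can be coupled to agree except with probability $Ne^{-2d/N}$. When they agree, continue both with the same walk. If this succeeds for $i=1,\dots,n$, the two clusters stay equal throughout.
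\end{proof}

\section{The inner bound}\label{sec:inner}

\subsection{Deep holes are unlikely}

\begin{Proposition}\label{pr:inner}
For all $t\geq0$ and all real $r\geq0$,
\[
\bbP\big(R_{t/N-r}\not\subseteq F(t)\big)\leq N^2e^{-r/3}.
\]
\end{Proposition}

\begin{proof}
Fix $z\in L_j$ with $1\leq j\leq t/N-r$, write $f=f_z^-$, and set
\[
M(s):=\one\{z\notin F(s)\}\prod_{w\in F(s)^+}f(w).
\]
If $z\notin F(s)$, then $f$ is superharmonic on $F(s)$. Its average over $L_0$ is $1$, so optional stopping gives $\bbE[f(Z_{s+1})\mid F(s)]\leq1$. Thus $M$ is a supermartingale, and $\bbE M(t)\leq1$.

Let $\rho:=1+\frac1{2N}$. We have $0<f\leq\rho$ everywhere, and $f=\rho$ at every site outside $R_{j-1}$ except $z$. Therefore, on the event $\{z\notin F(t)\}$,
\[
M(t)=\rho^t\prod_{w\in F(t)^+}\frac{f(w)}\rho\ \geq\ \rho^t\prod_{w\in R_{j-1}^+}\frac{f(w)}\rho\ \geq\ \rho^{\,t-N(j-1)}N^{-1/4},
\]
by Lemma \ref{le:H}(c). As $\rho^N\geq3/2$, Markov's inequality yields
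\[
\bbP(z\notin F(t))\leq N^{1/4}(2/3)^{t/N-j+1}.
\]
Summing over $z\in L_j$ and $1\leq j\leq t/N-r$ gives at most $2N^{5/4}(2/3)^r\leq N^2e^{-r/3}$.
\end{proof}

\subsection{Passing to stationarity}

\begin{Proposition}\label{pr:stat}
Shifted IDLA has a unique stationary distribution $\mu_N$, and
\begin{equation}\label{eq:cesaro}
\mu_N(B)=\lim_{T\to\infty}\frac1T\sum_{t<T}\bbP(F^*(t)\in B)\qquad\text{for all }B\subseteq\Omega .
\end{equation}
Moreover $\mu_N\big(h(A)>N(r+1)\big)\leq N^2e^{-r/3}$ for all $r\geq0$.
\end{Proposition}

\begin{proof}
Every state leads to $R_0$, because with positive probability the next particles fill the vacant sites up to the top level, lowest first. So the states accessible from $R_0$ form the only closed communicating class, and this class carries every stationary distribution. Its members are connected, and hence satisfy $h(A)\leq|A|$. In particular, for each $n$ only finitely many of them have $|A|\leq n$.

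If $R_{t/N-r}\subseteq F(t)$, then $\kappa(F(t))>t/N-r-1$, and so
\begin{equation}\label{eq:mass}
h(F^*(t))\leq|F^*(t)|=t-N\kappa(F(t))<N(r+1).
\end{equation}
By Proposition \ref{pr:inner}, this fails with probability at most $N^2e^{-r/3}$, for every $t$. The laws of $F^*(t)$ are therefore tight, so the class is positive recurrent. The ergodic theorem for Markov chains gives existence, uniqueness and \eqref{eq:cesaro}. The last claim follows from \eqref{eq:cesaro} and \eqref{eq:mass}.
\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Set
\[
r:=3(\gamma+k+2)\log N,\qquad h_0:=\lfloor N(r+1)\rfloor,\qquad d:=\lceil(\gamma+4)N\log N\rceil,
\]
and let $\Omega_{\gamma,k}:=\{A\in\Omega:h(A)\leq h_0\}$. By Proposition \ref{pr:stat}, a $k$-lukewarm start gives the complement of this set mass at most $N^k\cdot N^2e^{-r/3}=N^{-\gamma}$.

For large $N$ we have $N(h_0+2d)\leq d_{\gamma,k}N^2\log N$ and $h_0+1\leq N^2$. If $t\geq N(h_0+2d)$, then $h_0+d\leq t/N-d$. So for $A_0,A_0'\in\Omega_{\gamma,k}$ with $|A_0|=|A_0'|$, Propositions \ref{pr:water} and \ref{pr:inner} give
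\[
\|P(t)-P'(t)\|_{TV}\leq N^2e^{-d/3}+N^2h_0e^{-2d/N}\leq N^4e^{-d/N}\leq N^{-\gamma}.\qedhere
\]
\end{proof}

\section{Logarithmic fluctuations at all times}\label{sec:outer}

\subsection{A priori bound}
The next estimate is the cylinder version of an argument of Lawler, Bramson and Griffeath \cite{LBG}, and also appears in \cite{LS}.

\begin{Lemma}\label{le:apriori}
For all integers $t\geq0$ and $j\geq1$, we have $\bbP(h(F(t))\geq j)\leq N\big(\frac{et}{jN}\big)^j$.
\end{Lemma}

\begin{proof}
Let $n_j(t):=\bbE\,\#(F(t)\cap L_j)$, so that $n_0(t)=N$. A particle can settle on $L_j$ only if its walk first meets $L_{j-1}$ at an occupied site. If we let the walk run forever, that site is uniform and independent of the current cluster. Hence $n_j(t+1)-n_j(t)\leq n_{j-1}(t)/N$. By induction, $n_j(t)\leq N^{1-j}\binom tj\leq N(et/jN)^j$. Since $F(t)$ is connected, $\bbP(h(F(t))\geq j)\leq n_j(t)$.
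\end{proof}

\subsection{The outer bound}

\begin{proof}[Proof of Theorem \ref{th:fluct}]
In view of Proposition \ref{pr:inner}, it remains to show that
\begin{equation}\label{eq:outer}
\bbP\big(h(F(t))>t/N+30r\big)\leq3N^2e^{-r/3}.
\end{equation}
Let $j:=1+\max\{0,\lfloor t/N-r\rfloor\}$ and $m:=t-N(j-1)$, so that $0\leq m\leq2Nr$. Release $t$ particles in turn, starting from $R_0$, and stop each one when it finds a vacant site or reaches $L_j$. Let $Y_1,\dots,Y_t$ be the stopping sites, and let $W(z)$ count the particles stopped at $z\in L_j$. By property (ii), resuming the particles on $L_j$ produces a cluster with the law of $F(t)$.

\smallskip
\emph{Step 1: the levels below $L_j$ are full.} Let $G$ be the event that every site of $R_{j-1}^+$ is among the $Y_i$. For $z\in R_{j-1}^+$, the proof of Proposition \ref{pr:inner} applies to
\[
\one\{z\notin\{Y_1,\dots,Y_s\}\}\prod_{i\leq s}f_z^-(Y_i).
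\]
Indeed, stopping a walk early preserves the supermartingale inequality, and the only repeated sites lie on $L_j$, where $f_z^-=\rho$. Hence $\bbP(G^c)\leq N^2e^{-r/3}$.

\smallskip
\emph{Step 2: few particles wait at each site.} Let $z\in L_j$. Since $f_z^+$ is harmonic on $R_{j-1}$ and has average $1$ on $L_0$, the product $\prod_{i\leq t}f_z^+(Y_i)$ has mean $1$. On $G$, the $Y_i$ consist of each site of $R_{j-1}^+$ once, together with $m$ sites of $L_j$ counted with multiplicity. We have $f_z^+=1-\frac1{2N}$ on $L_j\setminus\{z\}$, and $f_z^+(z)\geq\frac32(1-\frac1{2N})$. So on $G$, by Lemma \ref{le:H}(c),
\[
\prod_{i\leq t}f_z^+(Y_i)\geq N^{-1/4}\Big(1-\frac1{2N}\Big)^m\Big(\frac32\Big)^{W(z)}\geq N^{-1/4}e^{-2r}\Big(\frac32\Big)^{W(z)}.
\]
Markov's inequality and a union bound over $z$ give
\[
\bbP\big(G,\ \max_zW(z)\geq6r\big)\leq N^{5/4}e^{2r}(2/3)^{6r}\leq N^{5/4}e^{-r/3}.
\]

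\smallskip
\emph{Step 3: releasing the waiting particles.} Condition on an outcome for which $G$ holds and $\max_zW(z)<6r$. Compare the waiting particles with $10Nr$ particles placed independently and uniformly on $L_j$. The number $X$ of the latter at a given site satisfies
\[
\bbP(X<6r)\leq2^{6r}\,\bbE\,2^{-X}=2^{6r}\Big(1-\frac1{2N}\Big)^{10Nr}\leq(64e^{-5})^r\leq e^{-r/3}.
\]
Thus they outnumber the waiting particles at every site, except with probability $Ne^{-r/3}$. Added to $R_{j-1}$, they form a copy of $F(10Nr)$ raised by $j-1$ levels. By property (iii) and Lemma \ref{le:apriori}, the conditional probability that the resumed cluster reaches height $j-1+30r$ is at most
\[
Ne^{-r/3}+N(e/3)^{30r}\leq2Ne^{-r/3}.
\]
Since $j-1\leq t/N$ and $N^2+N^{5/4}+2N\leq3N^2$, the three steps prove \eqref{eq:outer}.
\end{proof}

\subsection{Typical clusters are shallow}

\begin{proof}[Proof of Theorem \ref{th:height}]
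On the event in Theorem \ref{th:fluct} we have $h(F^*(t))\leq31r$. By \eqref{eq:cesaro}, $\mu_N(h(A)>31r)\leq4N^2e^{-r/3}$. Take $r=\lceil3(\gamma+k+3)\log N\rceil$ and multiply by $N^k$.
\end{proof}

\section{The lower bound}\label{sec:lower}

Write $q:=q_1$, so that $Nq\to2\pi$ as $N\to\infty$. As in \cite{LS}, define the \emph{imbalance} of $A\in\Omega$ by
\[
u(A):=\frac1N\sum_{w\in A^+}\psi(w),\qquad\psi(x,y):=e^{qy}\sin(2\pi x/N).
\]
The function $\psi$ is harmonic, is bounded on each $R_b$, and sums to zero on each level. So for every IDLA process,
\begin{equation}\label{eq:mart}
\bbE[\psi(Z_{s+1})\mid A(s)]=0 .
\end{equation}

\subsection{The initial imbalance}

\begin{Proposition}\label{pr:clt}
As $N\to\infty$, the law of $u$ under $\mu_N$ converges to the centred Gaussian law with variance $1/(8\pi)$.
\end{Proposition}

\begin{proof}
Fix $\theta\in\bbR$. All estimates below are uniform over $t\geq N^3$. Put $\phi:=N^{-1}e^{-qt/N}\psi$. For integers $b\geq1$,
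\begin{equation}\label{eq:squares}
\sum_{w\in R_b^+}\phi(w)^2=\frac1{2N}\sum_{y=1}^be^{2q(y-t/N)}.
\end{equation}
This is $O(1)$ for $b\leq t/N+N+1$, and tends to $1/(8\pi)$ when $b=t/N+o(N)$. By \eqref{eq:mart},
\[
\Pi(s):=\prod_{w\in F(s)^+}\big(1+i\theta\phi(w)\big)
\]
is a martingale of mean $1$. Let $\tau$ be the first time that $h(F(s))>t/N+N$. The height grows by at most one per step, so \eqref{eq:squares} and $|1+iv|^2\leq e^{v^2}$ show that $|\Pi(t\wedge\tau)|$ is bounded by a constant depending only on $\theta$.

Let $E$ be the event in Theorem \ref{th:fluct} with $r=\lceil N^{1/3}\rceil$, so that $\bbP(E)\to1$. On $E$, for large $N$, we have $\tau>t$ and $\max_{F(t)}|\phi|=O(1/N)$. Also $\sum_{F(t)^+}\phi^2=1/(8\pi)+o(1)$ by \eqref{eq:squares}. Furthermore $\kappa(F(t))=t/N+O(r)$, and $u(F^*(t))=O(r)$ by \eqref{eq:mass} and the bound $h(F^*(t))\leq31r$. Full levels contribute nothing to the sum of $\phi$, so
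\[
\sum_{w\in F(t)^+}\phi(w)=e^{q(\kappa(F(t))-t/N)}\,u(F^*(t))=u(F^*(t))+O(r^2/N).
\]
The expansion $\log(1+iv)=iv+v^2/2+O(|v|^3)$ now gives, on $E$,
\[
\Pi(t\wedge\tau)=\exp\Big(i\theta u(F^*(t))+\frac{\theta^2}{16\pi}+o(1)\Big).
\]
The left-hand side is bounded and has mean $1$. Hence $\bbE\,e^{i\theta u(F^*(t))}=e^{-\theta^2/(16\pi)}+o(1)$. Averaging over $t$ as in \eqref{eq:cesaro} gives the same estimate under $\mu_N$, and L\'evy's continuity theorem completes the proof.
\end{proof}

\subsection{The imbalance keeps its sign}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Choose $\eta>0$ so that the Gaussian variable of Proposition \ref{pr:clt} exceeds $\eta$ with probability greater than $\frac12-\delta$. Set
\[
\Omega_\delta:=\{A:h(A)\leq N,\ u(A)>\eta\},\qquad\Omega_\delta':=\{A:h(A)\leq N,\ u(A)<-\eta\}.
\]
By Proposition \ref{pr:clt} and Theorem \ref{th:height}, both sets have $\mu_N$-measure at least $\frac12-\delta$ for large $N$.

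Start from $A_0\in\Omega_\delta$, let $t\leq\alpha N^2$, and let $\sigma$ be the first time that $h(A(s))\geq2N$. Since $A_0\subseteq R_N$, property (iii) shows that $A(t)$ is stochastically contained in a copy of $F(t)$ raised by $N$ levels. Lemma \ref{le:apriori} therefore gives $\bbP(\sigma\leq t)\leq N(e\alpha)^N$.

By \eqref{eq:mart} and \eqref{eq:q}, $u(A(s\wedge\sigma))$ is a martingale with increments at most $e^{4\pi}/N$ in absolute value. It starts above $\eta$, so by Chebyshev's inequality
\[
\bbP\big(u(A(t))\leq0\big)\leq N(e\alpha)^N+\alpha e^{8\pi}/\eta^2 .
\]
Choose $\alpha<1/e$ so small that the last term is at most $\varepsilon/4$. The right-hand side is then less than $\varepsilon/2$ for large $N$. By reflection, the process from $A_0'\in\Omega_\delta'$ has nonnegative imbalance at time $t$ with probability less than $\varepsilon/2$. The event $\{u>0\}$ thus shows that $\|P(t)-P'(t)\|_{TV}>1-\varepsilon$.
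\end{proof}

\begin{thebibliography}{99}

\bibitem{AG1} A.~Asselah and A.~Gaudilli\`ere. From logarithmic to subdiffusive polynomial fluctuations for internal DLA and related growth models. \emph{Ann. Probab.} 41 (2013), 1115--1159.

\bibitem{AG2} A.~Asselah and A.~Gaudilli\`ere. Sublogarithmic fluctuations for internal DLA. \emph{Ann. Probab.} 41 (2013), 1160--1179.

\bibitem{BSY} A.~Bou-Rabee, V.~Silvestri and A.~Yadin. Gaussian fluctuations for Internal DLA on cylinders. arXiv:2604.21142, 2026.

\bibitem{DF} P.~Diaconis and W.~Fulton. A growth model, a game, an algebra, Lagrange inversion, and characteristic classes. \emph{Rend. Sem. Mat. Univ. Politec. Torino} 49 (1991), 95--119.

\bibitem{JLS1} D.~Jerison, L.~Levine and S.~Sheffield. Logarithmic fluctuations for internal DLA. \emph{J. Amer. Math. Soc.} 25 (2012), 271--301.

\bibitem{JLS2} D.~Jerison, L.~Levine and S.~Sheffield. Internal DLA for cylinders. In \emph{Advances in Analysis: The Legacy of Elias M. Stein}, Princeton University Press, 2014. arXiv:1310.5063.

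\bibitem{L} G.~F.~Lawler. Subdiffusive fluctuations for internal diffusion limited aggregation. \emph{Ann. Probab.} 23 (1995), 71--86.

\bibitem{LBG} G.~F.~Lawler, M.~Bramson and D.~Griffeath. Internal diffusion limited aggregation. \emph{Ann. Probab.} 20 (1992), 2117--2140.

\bibitem{LS} L.~Levine and V.~Silvestri. How long does it take for Internal DLA to forget its initial profile? \emph{Probab. Theory Related Fields} 174 (2019), 1219--1271. arXiv:1801.08533.

\bibitem{M} D.~L.~McLeish. Dependent central limit theorems and invariance principles. \emph{Ann. Probab.} 2 (1974), 620--628.

\bibitem{S} V.~Silvestri. Internal DLA on cylinder graphs: fluctuations and mixing. \emph{Electron. Commun. Probab.} 25 (2020), no.~61, 1--14.

\end{thebibliography}

\end{document}
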